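\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec

\begin{document}

\title[Reduced phase space: a short proof]{Reduced phase space:
a short proof of the quotienting theorem for gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pons, Salisbury and Shepley found a local basis for the kernel of the
presymplectic form of a singular Lagrangian. They argued that
quotienting out such kernels leads to Dirac's extended theory, and to
his standard theory when no ineffective constraints occur. We give a
short, self-contained proof in which Lagrange multipliers serve as
coordinates. The kernel is then found by inspection, and the Jacobi
identity gives the published basis. The same device turns extended
solutions into standard ones. This proves the equivalence, and Dirac's
conjecture with it, without constructing gauge generators. An example
shows that one step of the original argument, the identification of
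its final surface with Dirac's, is incorrect. Our proof does not use
that step.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec.intro}

In a gauge theory one physical state is represented by many points of
phase space, so a Hamiltonian description of the states themselves
requires a reduction. In the treatment of Dirac (1950, 1964), a
stabilization algorithm first locates the surface $D$ on which motion
is possible. The \emph{standard} dynamics on $D$ has an arbitrary
multiplier for each primary first class constraint, and it reproduces
the Euler-Lagrange equations (Batlle \etal 1986). The \emph{extended}
dynamics has a multiplier for every first class constraint. Dirac's
conjecture is that the two have the same physical states at a given
time; Pons (2005) and Russkov (2026) discuss its interpretation.

Pons, Salisbury and Shepley (1999), cited below as PSS, studied a
geometrical alternative. One tries to quotient out the kernel of the
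presymplectic form. If the energy does not project, one restricts to
the set where the obstruction vanishes and tries again, until a final
surface $M_f$ is reached. Their theorem, which is local, has three
parts.

(a) The kernel in configuration-velocity space has the explicit basis
\eref{basis} below.

(b) The quotient of the final constraint surface by the flows of its
first class constraints is symplectic, has the dimension given by the
usual counting rule, and carries exactly the extended dynamics. It thus
agrees with the standard theory whenever Dirac's conjecture holds.

(c) The procedure agrees with the standard theory if no ineffective
constraints appear.

PSS treat $M_f$ and $D$ as one surface, but the two can differ. We
prove the assertion about the extended dynamics for each of them, and
in (c) we prove that they have the same quotient. When ineffective
constraints do appear, even the quotients can differ. The comparison
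with Dirac's theories in (b) must then be made on $D$: for $M_f$ it is
false in general.

PSS obtain (a) by solving a linear system built from second
derivatives of the Lagrangian. They find its compatibility condition,
and then a solution by differentiating the evolution operator $K$ with
respect to the velocities. Gr\`acia and Pons (2001) gave an intrinsic
proof. It develops three families of auxiliary vector fields, starting
from $K$ and the canonical involution of $T(TQ)$, and it uses a known
formula for the dimension of the kernel. For (c), PSS rely on the
validity of Dirac's conjecture for effective constraints. That is a
separate result, established under various assumptions on the
constraints (Costa \etal 1985, Gomis \etal 1990, Henneaux and
Teitelboim 1992, chapter 3).

Here both (a) and (c) come from using multipliers as coordinates. The
proof needs only linear algebra and the standard local theorems of
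calculus on manifolds. Several of its ingredients are known. The
description of velocities by momenta and multipliers is classical
(Batlle \etal 1986, Henneaux and Teitelboim 1992, chapter 1). The
argument for (b) is ordinary presymplectic reduction (Sniatycki 1974,
Gotay \etal 1978). The closest precedent for our treatment of (c) is
the analysis of the Faddeev-Jackiw method by Garc\'\i{}a and Pons
(1997, 1998), who showed that variables discarded at one step act as
multipliers for the new constraints. What we add is the derivation of
(a) through identity \eref{delta}, and the direct passage from the
one-step comparison to the equality of the physical state spaces.

Sections \ref{sec.kernel}, \ref{sec.project} and \ref{sec.standard}
prove (a), (b) and (c) respectively. Section \ref{sec.examples}
contains the examples, and section \ref{sec.conclusions} collects the
results.


\section{The kernel in multiplier coordinates}
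\label{sec.kernel}

All objects are smooth and all statements are local. Let $L(q,\dot q)$
have $N$ configuration variables and a velocity Hessian of constant
rank $N-P$. The Legendre map ${\cal F}\!L$, given by
$p_i=\partial L/\partial\dot q^i$, is then a submersion onto a surface
$M_1\subset T^*\!Q$. This surface is defined by $P$ primary constraints
$\phi_\mu$ with independent differentials. We put
\[ \omega=\rmd q^i\wedge\rmd p_i\ ,\qquad
   \omega_{\rm L}={\cal F}\!L^*\omega\ ,\qquad X_g=\{-,g\}\ ,
\]
so that $i_{X_g}\omega=\rmd g$. Pullbacks of functions to $TQ$ are left
implicit, brackets being computed before pulling back.

Our regularity assumptions are those under which PSS work. Each
constraint surface is a submanifold, and on it the matrix of brackets
of its constraints has constant rank. The number of first class
constraints that stay first class on the next surface is also constant.

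Let a surface $C$ be defined by constraints $\phi_A$ with independent
differentials. The fields $X_A:=X_{\phi_A}$ are a basis of the
symplectic orthogonal $TC^\perp$. A combination of them is tangent to
$C$ exactly when the same combination of constraints is first class.
Choosing the constraints so that a maximal number of them, the
$\phi_a$, are first class, we get
\begin{equation}
   {\rm Ker}(\omega|_C)=TC\cap TC^\perp={\rm span}\,(X_a)\ .
   \label{null}
\end{equation}
In this section $C=M_1$, and being first class means that
$\{\phi_a,\phi_\mu\}=A_{a\mu}^\nu\phi_\nu$.

The differential of the energy $E_{\rm L}=p_i\dot q^i-L$ is the
pullback of the covector
$\dot q^i\rmd p_i-(\partial L/\partial q^i)\rmd q^i$. Hence $E_{\rm L}$
is constant on the fibres of ${\cal F}\!L$, and is the pullback of a
function $H$. The covector agrees with $\rmd H$ on $TM_1$, so there are
unique functions $v^\mu$ on $TQ$ with
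\begin{equation}
   \dot q^i\rmd p_i-{\partial L\over\partial q^i}\rmd q^i
   =\rmd H+v^\mu\rmd\phi_\mu\ .
   \label{mult}
\end{equation}
Evaluation on $-X_g$ gives
\begin{equation}
   Kg:=\dot q^i{\partial g\over\partial q^i}
      +{\partial L\over\partial q^i}{\partial g\over\partial p_i}
      =\{g,H\}+v^\mu\{g,\phi_\mu\}\ ,
   \label{K}
\end{equation}
and in particular
\begin{equation}
   \dot q^i=\{q^i,H\}+v^\mu\gamma^i_\mu\ ,\qquad
   \gamma^i_\mu:=\{q^i,\phi_\mu\}\ .
   \label{vel}
\end{equation}
Thus $({\cal F}\!L,v):TQ\to M_1\times\mathbb{R}^P$ has a smooth left
inverse. Both spaces have dimension $2N$, so this map is a change of
coordinates.

In the new coordinates $\omega_{\rm L}$ is just $\omega|_{M_1}$ and
does not involve $v$. By \eref{null}, its kernel has the basis
$\partial/\partial v^\mu$, $X_a$, where $X_a$ acts at fixed $v$.

It remains to express these fields in the coordinates $(q,\dot q)$. We
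have $X_aq^i=\gamma^i_a$, while \eref{vel}, the Jacobi identity and
\eref{K} give
\begin{eqnarray*}
   X_a\dot q^i
   &=&\{\{q^i,H\},\phi_a\}+v^\mu\{\{q^i,\phi_\mu\},\phi_a\}\\
   &=&K\gamma^i_a-\{q^i,\{\phi_a,H\}\}
      -v^\mu A_{a\mu}^\nu\gamma^i_\nu\ .
\end{eqnarray*}
The fields of PSS are
\begin{equation}
   \fl
   \Gamma_\mu=\gamma^i_\mu{\partial\over\partial\dot q^i}\ ,\qquad
   \Delta_a=\gamma^i_a{\partial\over\partial q^i}
   +\left(K\gamma^i_a-{\partial\{\phi_a,H\}\over\partial p_i}\right)
      {\partial\over\partial\dot q^i}\ .
   \label{basis}
\end{equation}
Comparing components, we find
\begin{equation}
   \Gamma_\mu={\partial\over\partial v^\mu}\ ,\qquad
   \Delta_a=X_a+v^\mu A_{a\mu}^\nu{\partial\over\partial v^\nu}\ .
   \label{delta}
\end{equation}
This change of basis is triangular. Therefore \emph{the $\Gamma_\mu$
and $\Delta_a$ are a basis of ${\rm Ker}(\omega_{\rm L})$}, which is
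part (a).


\section{Projectability of the energy and the extended dynamics}
\label{sec.project}

From \eref{delta} we read off that $\Gamma_\mu g=0$ and
$\Delta_ag=\{g,\phi_a\}$ for every phase space function $g$. The
obstructions to projecting the energy are therefore the secondary
constraints $\{\phi_a,H\}$. Moreover the $v$ directions are null on the
preimage of any surface $C\subset M_1$. Quotienting that preimage in
$TQ$ is thus the same as quotienting $C$, and we work with $C$.

Call a curve $c(t)$ in $C$ a \emph{motion of $C$} if
$i_{\dot c}\,\omega=\rmd H$ on $TC$, that is, if
$\dot c=X_H+\lambda^AX_A$ for some $\lambda^A(t)$. The motions of $M_1$
are the solutions of the standard theory. Following Dirac, we say that
two points are the same \emph{physical state} of a theory if they are
reached at the same time by two solutions with the same initial point.

The form $\omega|_C$ is closed, so by Cartan's formula it is invariant
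under its null fields, and their commutators are again null. The
Frobenius theorem gives coordinates $(\xi,z)$ on $C$ in which the
$\partial/\partial z$ span the kernel and $\omega|_C$ is a symplectic
form $\Omega$ in $\xi$ alone. Writing $H_\xi$ and $H_z$ for the partial
differentials of $H|_C$, the equations for a motion become
\begin{equation}
   i_{\dot\xi}\,\Omega=H_\xi\ ,\qquad H_z=0\ .
   \label{motion}
\end{equation}
Let $C'\subset C$ be the set where $H_z=0$, or equivalently
$\{\phi_a,H\}=0$. The quotienting procedure is the iteration
$M_{k+1}=M_k'$. It stops at a surface with $M_f'=M_f$, since the
dimension cannot drop indefinitely. A motion of $C$ lies in $C'$ by
\eref{motion}, and it is a motion of $C'$ because $TC'\subset TC$.
Hence
\begin{equation}
   \mbox{every motion of $M_k$ is a motion of $M_{k+1},\dots,M_f$.}
   \label{nested}
\end{equation}

Now suppose that $C'=C$. Then $H=H(\xi)$, and \eref{motion} says that
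$\xi(t)$ obeys Hamilton's equations while $z(t)$ is arbitrary. The
physical states are therefore the values of $\xi$. The motions with
$\dot z=0$ define a field $X_H+u^AX_A$ tangent to $C$, so that
$H^*=H+u^A\phi_A$ is first class. For any first class $H^*$ equal to
$H$ on $C$, a curve in $C$ is a motion exactly when $\dot c-X_{H^*}$ is
null. By \eref{null}, the motions are then precisely the solutions for
the extended Hamiltonian $H^*+\lambda^a(t)\phi_a$. If $C$ has $M$
constraints, $F$ of them first class, we have shown the following.

\emph{If $C'=C$, the quotient $C/(X_a)$ is symplectic of dimension
$2N-M-F$. Its points are the physical states of the extended theory on
$C$, and the projection of $H$ generates their evolution.}

This applies to $M_f$ by construction. It also applies to $D$. Indeed,
Dirac's algorithm ends with a surface $D$ containing all standard
solutions and a Hamiltonian $H^*=H+u^\mu\phi_\mu$ whose flow is tangent
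to $D$. Its trajectories are motions of $D$ passing through every
point, so $D'=D$. The quotient of $D$ is thus the state space of the
extended theory, and it is that of the standard theory exactly when
Dirac's conjecture holds. This proves part (b). We have not assumed
that the constraints arose in effective form.

The trajectories of $H^*$ are also motions of $M_1$, so \eref{nested}
gives $D\subset M_f$. To see why the inclusion can be strict, note that
Dirac's test at a surface $C$ is $X_H\in TC+TM_1^\perp$. Taking
orthogonals, it says that $\rmd H$ vanishes on $TM_1\cap TC^\perp$
(Gotay \etal 1978). Projectability tests only the subspace
$TC\cap TC^\perp$. The tests coincide, for instance, when all the
constraints of $C$ are first class.


\section{Physical states of the standard theory}
\label{sec.standard}

Suppose now that no ineffective constraints appear. This means that at
each step $C=M_k$ the new constraints $H_z$ determine the tangent
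spaces of $C'$ as well as its points: $(\delta\xi,\delta z)$ is tangent
to $C'$ exactly when
\begin{equation}
   H_{z\xi}\,\delta\xi+H_{zz}\,\delta z=0\ .
   \label{effective}
\end{equation}
Redundant constraints are allowed. We repeat the construction of
section \ref{sec.kernel} on $C'$; the linear algebra is that of clean
phase functions (Duistermaat and Guillemin 1975).

The tangent vectors to $C'$ with $\delta\xi=0$ are the
$\zeta\in{\rm Ker}\,H_{zz}$. They correspond to the constraints that
stay first class, so they form a space of constant dimension. Hence
$(\xi,z)\mapsto\xi$ is a submersion of $C'$ onto a submanifold $S$,
given by equations $\psi_\alpha(\xi)=0$ with independent differentials.
By \eref{effective}, $\delta\xi$ is tangent to $S$ exactly when
$H_{z\xi}\delta\xi$ lies in the image of $H_{zz}$. As $H_{zz}$ is
symmetric, this says that $\delta\xi$ is annihilated by all the
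covectors $H_{\xi z}\zeta$. Thus
\begin{equation}
   \{H_{\xi z}\zeta:\zeta\in{\rm Ker}\,H_{zz}\}
   ={\rm span}\,(\rmd\psi_\alpha)\ .
   \label{span}
\end{equation}
Since $H_z=0$ on $C'$, the function $H|_{C'}$ is the pullback of a
function $h(\xi)$. As in \eref{mult}, there are functions $w^\alpha$ on
$C'$ with
\begin{equation}
   H_\xi=\rmd h+w^\alpha\rmd\psi_\alpha\ .
   \label{w}
\end{equation}
Differentiating along $\zeta$ gives
$H_{\xi z}\zeta=(\zeta w^\alpha)\,\rmd\psi_\alpha$. By \eref{span} the
$w^\alpha$ are independent along the fibres, so they can be completed
to coordinates $(\xi,w,r)$ on $C'$, with $\xi\in S$.

In these coordinates a curve is a motion of $C'$ exactly when
$i_{\dot\xi}\,\Omega-\rmd h$ annihilates $TS$, that is, when
\begin{equation}
   i_{\dot\xi}\,\Omega=\rmd h+\lambda^\alpha\rmd\psi_\alpha\ .
   \label{lambda}
\end{equation}
This determines $\lambda$ as a smooth function of $(\xi,\dot\xi)$ and
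leaves $w(t)$ and $r(t)$ free. By \eref{motion} and \eref{w}, the curve
is a motion of $C$ exactly when, in addition, $w=\lambda$. So the
substitution
\[ R_k:\quad w(t)\longmapsto\lambda(\xi(t),\dot\xi(t))
\]
turns motions of $M_{k+1}$ into motions of $M_k$.

Let $\pi:M_f\to{\cal P}_f$ be the quotient map of section
\ref{sec.project}. The substitution does not change $\pi\circ c$. To
see this, interpolate linearly between $w$ and $\lambda$. The
intermediate curves are motions of $M_{k+1}$, so they lie in $M_f$ by
\eref{nested}. Their variation has $\delta\xi=0$, so it is null on
$M_k$, and hence on $M_f$.

Consequently $R=R_1\circ\cdots\circ R_{f-1}$ \emph{turns motions of
$M_f$ into standard solutions, preserves $\pi\circ c$, and changes
nothing on a time interval where $c$ is already standard.} To specify
its domain, fix $m_0\in D$. Let $c_0(t)$, $-T\le t\le0$, be the
trajectory of Dirac's $H^*$ ending at $m_0$, with $T$ so small that it
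stays in all the charts. Each $R_k$ fixes $c_0$ and involves one time
derivative. Thus $R$ is defined on all motions of $M_f$ that are close
to $c_0$ together with their first $f$ derivatives.

From now on $(\xi,z)$ are the coordinates of $M_f$, and
$c_0=(\xi_0,z_0)$. We use $R$ twice.

First, let $\xi(t)$ be the reduced trajectory ending at any point near
$\pi(m_0)$. Then $R(\xi,z_0)$ is a standard solution that projects onto
it. Its endpoint lies in $D$ and depends smoothly on $\xi(0)$, which
gives a section of $\pi|_D$ through $m_0$. So $\pi|_D$ is a submersion.
Since $\omega|_D$ is the pullback of the symplectic form of
${\cal P}_f$, the fibres of $\pi|_D$ are the null leaves of $D$.

Second, let $m_1,m_2\in D$ be near $m_0$, with $\pi(m_1)=\pi(m_2)$. The
trajectories of $H^*$ ending at these points have the form $(\xi,z_1)$
and $(\xi,z_2)$, with the same $\xi(t)$. Take a fixed smooth function
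$\theta(t)$ equal to $0$ near $-T$ and to $1$ near $0$. Then
\[ R\bigl(\xi,\ z_1+\theta\,(z_2-z_1)\bigr)
\]
is a standard solution that begins as the first trajectory and ends as
the second. Hence $m_1$ and $m_2$ are the same physical state. (Joining
solutions in this way is the notion of controllability of Willems
(1991).) Conversely, standard solutions with the same initial point
have the same $\xi(t)$, by \eref{nested} and the uniqueness of the
reduced evolution. This proves part (c):

\emph{If no ineffective constraints appear, then near each point of $D$
the physical states of the standard theory, the orbits of all the first
class constraints of $D$, and the fibres of the submersion $\pi|_D$
coincide. The standard theory, the extended theory and the quotienting
procedure have locally the same reduced phase space, symplectic form
and Hamiltonian.}


\section{Examples}
\label{sec.examples}

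The hypothesis of (c) cannot be dropped, as PSS showed with
$L=\dot x^2/2+\dot y^2/(2z)$, $z\ne0$. Here $H=(p_x^2+zp_y^2)/2$. The
primary constraint $p_z$ produces the ineffective constraint $p_y^2$,
and $M_f=D$ is the surface $p_z=p_y=0$. The variable $y$ is constant on
standard solutions, so it distinguishes physical states. The quotient
removes it, because $\partial/\partial y$ is null.

To see that $M_f$ and $D$ can differ, take
\begin{equation}
   L={1\over2}\dot x^2+{1\over2}\dot y^2-xy-zx^n\ ,\qquad n=1,2\ .
\end{equation}
The primary constraint is $p_z$, and $H=(p_x^2+p_y^2)/2+xy+zx^n$.
Projectability along $\partial/\partial z$ requires $x=0$. Then
$\partial/\partial p_x$ becomes null, and projectability requires
$p_x=0$. The procedure stops there. For both values of $n$, the surface
$M_f$ is $p_z=x=p_x=0$, and ${\cal P}_f$ is the plane $(y,p_y)$ with
Hamiltonian $p_y^2/2$. Dirac's algorithm goes on to impose
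$\dot p_x=0$.

For $n=1$ this gives $z=-y$. So $D$ is smaller than $M_f$ although all
constraints are effective. It projects diffeomorphically onto
${\cal P}_f$, in agreement with section \ref{sec.standard}.

For $n=2$ it gives $y=0$ and then $p_y=0$, so $D$ is the $z$ axis. The
only first class constraint is the primary one. The standard and
extended theories on $D$ coincide and have a single physical state,
whereas ${\cal P}_f$ is a plane. Garc\'\i{}a and Pons (1998) found the
same kind of loss of constraints in the Faddeev-Jackiw method.


\section{Conclusions}
\label{sec.conclusions}

Under the regularity assumptions of section \ref{sec.kernel}, we have
proved these local statements.

1) The fields \eref{basis} are a basis of ${\rm Ker}(\omega_{\rm L})$.
Up to a triangular change, they are the derivatives with respect to the
multipliers and the Hamiltonian fields of the primary first class
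constraints.

2) On either final surface, $M_f$ or $D$, quotienting out the kernel
gives the state space and dynamics of the extended theory on that
surface, in dimension $2N-M-F$. This holds whether or not ineffective
constraints occur. The quotient of $D$ gives the standard theory
exactly when Dirac's conjecture holds.

3) If no ineffective constraints occur, Dirac's conjecture holds, the
two quotients agree, and both give the standard theory.

4) The projectability conditions need not produce all of Dirac's
constraints. For effective constraints the omission does not affect the
local reduced system. For ineffective ones it can, and the surface to
be quotiented is then $D$.


\References

\item[]
Batlle C, Gomis J, Pons J M and Rom\'an-Roy N 1986
    Equivalence between the Lagrangian and Hamiltonian formalism
    for constrained systems
    \JMP {\bf 27} 2953-62

\item[]
Costa M E V, Girotti H O and Sim\~oes T J M 1985
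    Dynamics of gauge systems and Dirac's conjecture
    \PR D {\bf 32} 405-10

\item[]
Dirac P A M 1950
    Generalized Hamiltonian dynamics
    {\it Can.\ J.\ Math.} {\bf 2} 129-48

\item[]
\dash 1964
    {\it Lectures on Quantum Mechanics}
    (New York: Yeshiva University Press)

\item[]
Duistermaat J J and Guillemin V W 1975
    The spectrum of positive elliptic operators and periodic
    bicharacteristics
    {\it Invent.\ Math.} {\bf 29} 39-79

\item[]
Garc\'\i{}a J A and Pons J M 1997
    Equivalence of Faddeev-Jackiw and Dirac approaches for gauge
    theories
    {\it Int.\ J.\ Mod.\ Phys.} A {\bf 12} 451-64 hep-th/9610067

\item[]
\dash 1998
    Faddeev-Jackiw approach to gauge theories and ineffective
    constraints
    {\it Int.\ J.\ Mod.\ Phys.} A {\bf 13} 3691-710 hep-th/9803222

\item[]
Gomis J, Henneaux M and Pons J M 1990
    Existence theorem for gauge symmetries in Hamiltonian constrained
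    systems
    \CQG {\bf 7} 1089-96

\item[]
Gotay M J, Nester J M and Hinds G 1978
    Presymplectic manifolds and the Dirac-Bergmann theory of
    constraints
    \JMP {\bf 19} 2388-99

\item[]
Gr\`acia X and Pons J M 2001
    Singular Lagrangians: some geometric structures along the Legendre
    map
    \JPA {\bf 34} 3047-70 math-ph/0009038

\item[]
Henneaux M and Teitelboim C 1992
    {\it Quantization of Gauge Systems}
    (Princeton: Princeton University Press)

\item[]
Pons J M 2005
    On Dirac's incomplete analysis of gauge transformations
    {\it Stud.\ Hist.\ Phil.\ Mod.\ Phys.} {\bf 36} 491-518
    physics/0409076

\item[]
Pons J M, Salisbury D C and Shepley L C 1999
    Reduced phase space: quotienting procedure for gauge theories
    \JPA {\bf 32} 419-30 math-ph/9811029

\item[]
Russkov K 2026
    Remarks on Dirac-Bergmann algorithm, Dirac's conjecture and the
    extended Hamiltonian
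    {\it Preprint} arXiv:2602.00284

\item[]
Sniatycki J 1974
    Dirac brackets in geometric dynamics
    {\it Ann.\ Inst.\ H.\ Poincar\'e} A {\bf 20} 365-72

\item[]
Willems J C 1991
    Paradigms and puzzles in the theory of dynamical systems
    {\it IEEE Trans.\ Automat.\ Control} {\bf 36} 259-94

\endrefs

\end{document}
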